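\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sidon sets with no common difference]
{Sidon Sets with No Common Difference: the Sharp Order in a Problem of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

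\begin{abstract}
Erd\H{o}s asked whether every Sidon set $A\subset\{1,\dots,N\}$ admits a second Sidon set $B\subset\{1,\dots,N\}$, of any prescribed size, which shares no non-zero difference with $A$, provided that $N$ is large. We prove that the largest size which can be guaranteed for $B$ has order $\log N$. The lower bound comes from comparing moving averages of $A$. For the upper bound we lift a Singer difference set to the integers at random, and control the exceptional sets $B$ by a dimension estimate in characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A set of integers is \emph{Sidon} if the differences of its ordered pairs of distinct elements are all different. By work of Erd\H{o}s and Tur\'an \cite{ET} and Singer \cite{Singer}, the largest Sidon subset of $[N]:=\{1,\dots,N\}$ has $(1+o(1))N^{1/2}$ elements. The difference set of such a set contains about half of $[N]$, and almost all of $[\eps N]$ when $\eps$ is small. Erd\H{o}s \cite{Erdos} asked whether there is nevertheless always room for the differences of a second Sidon set.

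\begin{definition}[Avoidance]
A set $B$ \emph{avoids} $A$ if no difference of two distinct elements of $B$ lies in $A-A$. We write $M(N)$ for the largest integer $M$ such that every Sidon set $A\subset[N]$ is avoided by some Sidon set $B\subset[N]$ of size $M$.
\end{definition}

The question of Erd\H{o}s, which is Problem 42 in Bloom's collection \cite{Bloom}, is whether $M(N)\to\infty$. An affirmative answer, found by GPT-5.5 Pro prompted by Sandhu, was posted there in 2026. The best quantitative form of which we are aware comes from the same unpublished discussion, and is
\[
M(N)\gg\Bigl(\frac{\log\log N}{\log\log\log N}\Bigr)^{1/2}.
\]
We know of no earlier upper bound which improves on the order $N^{1/2}$. In this paper we determine the rate of growth.

\begin{theorem}[Order of magnitude]\label{thm:main}
For $N\geq2$ we have $M(N)\asymp\log N$.
\end{theorem}

This is the conjunction of the next two results, neither of which relies on \cite{Bloom}.

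\begin{theorem}[Lower bound]\label{thm:lower}
If $N$ is sufficiently large, then every Sidon set $A\subset[N]$ is avoided by a Sidon set $B\subset[N]$ with $|B|\geq\frac1{250}\log N$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
For each $N\geq2$ there is a Sidon set $A\subset[N]$ such that every set $B\subset[N]$ avoiding $A$, whether Sidon or not, satisfies $|B|\ll\log N$.
\end{theorem}

\begin{remark}
The set $B$ avoids $A$ exactly when the translates $A+b$ with $b\in B$ are pairwise disjoint. So $\log N$ is also the order of the number of disjoint translates, by elements of $[N]$, that every Sidon subset of $[N]$ is guaranteed to have.
\end{remark}

\begin{remark}
Enlarging $A$ preserves the conclusion of Theorem \ref{thm:upper}, so $A$ may be taken maximal under inclusion. We do not know whether it may be taken to have the largest possible cardinality, nor whether $M(N)/\log N$ converges.
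\end{remark}

\subsection{The method}

For Theorem \ref{thm:lower} we average the translates of $A$ over a large set $U$. When $U$ is an interval this is the device of Erd\H{o}s and Tur\'an \cite{ET}, whose case of near equality Ortega and Prendiville \cite{OP} used to prove that extremal Sidon sets are Fourier uniform. We need the case of near equality for two arbitrary sets. If almost all differences between $U$ and $V$ lie in $A-A$, then the two averages are close in $\ell^2$, and this prevents $U$ and $V$ from being far apart. A greedy embedding in the style of Graham, R\"odl and Ruci\'nski \cite{GRR} then produces $B$.

Theorem \ref{thm:upper} is harder. We take a random lift of a Singer difference set, a construction which Ruzsa \cite{Ruzsa} used for a different purpose. As with random Cayley graphs \cite{Green,CFPY}, the difficulty is to count the sets $B$ which depend on few of the random choices. Here the coincidences responsible are not linear. We transfer them to characteristic zero, differentiate, and bound the rank of the resulting linear system. The rank bound adapts the scaling method for design matrices of Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY} and Dvir, Garg, Oliveira and Solymosi \cite{DGOS}. For earlier transfers between characteristic $p$ and characteristic zero, see \cite{Grosu,DOSS}.

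\subsection*{Notation}
\subsubsection*{Standard conventions}
Functions on $\Z$ are convolved with respect to counting measure, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\Z)$ unless another inner product has been specified. For Hermitian operators, $P\preceq P'$ means that $P'-P$ is positive semidefinite. Logarithms are natural.

\subsubsection*{Asymptotic notation}
Both $f\ll g$ and $f=O(g)$ mean that $|f|\leq Cg$ with $C$ absolute, and $f\asymp g$ means $f\ll g\ll f$.

\subsubsection*{Local conventions}
A \emph{pair} is a two-element set, unless it is said to be ordered.

\section{Finding an avoiding set}

In this section $N$ is large and $A\subset[N]$ is a non-empty Sidon set of size $k$. Counting differences gives $k\leq2N^{1/2}$. For non-empty finite sets $U,V\subset\Z$, put
\[
f_U:=|U|^{-1}\,1_A*1_U,\qquad
\rho(U,V):=\frac{|\{(u,u')\in U\times V: u-u'\in A-A\}|}{|U||V|}.
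\]
The inner product $\langle f_U,f_V\rangle$ is the average number of representations of $u-u'$ as a difference of elements of $A$. The Sidon property therefore gives
\begin{equation}\label{eq:gram}
\rho(U,V)\leq\langle f_U,f_V\rangle\leq\rho(U,V)+k/|U|.
\end{equation}
Call a set \emph{large} if it has at least $N^{0.6}$ elements, and write $\eta:=2N^{-0.1}$. By \eqref{eq:gram}, every large $U$ satisfies $\|f_U\|^2\leq1+\eta$.

\begin{lemma}[Separated sets miss differences]\label{lem:sep}
If $U,V\subset[N]$ are large and their means differ by $d$, then
\[
1-\rho(U,V)\geq\frac{k^2d^2}{2N^3}-\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gram},
\[
1-\rho(U,V)\geq1-\langle f_U,f_V\rangle\geq\tfrac12\|f_U-f_V\|^2-\eta .
\]
Both $f_U$ and $f_V$ have total mass $k$ and are supported on $[2,2N]$, and their centres of mass differ by $d$. Cauchy--Schwarz now gives
\[
k^2d^2=\Bigl|\sum_{x=2}^{2N}(x-N)\bigl(f_U(x)-f_V(x)\bigr)\Bigr|^2\leq N^3\|f_U-f_V\|^2. \qedhere
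\]
\end{proof}

\begin{lemma}[Greedy embedding]\label{lem:embed}
Let $M\leq\log N$ and $T\geq N^{0.6}$. Let $U_1,\dots,U_M\subset[N]$ and $p_{ij}=p_{ji}\in(0,1]$. Suppose that $1-\rho(U,V)\geq p_{ij}$ whenever $i\neq j$ and $U\subset U_i$, $V\subset U_j$ have at least $T$ elements. Suppose also that
\[
|U_j|\prod_{i\neq j}p_{ij}\geq N^{0.01}T\qquad(1\leq j\leq M).
\]
Then some Sidon subset of $[N]$ of size $M$ avoids $A$.
\end{lemma}

\begin{proof}
Suppose that $b_1,\dots,b_{i-1}$ have been chosen, and that for every $j\geq i$ the set
\[
C_j:=\{u\in U_j: u-b_l\notin A-A\text{ for all }l<i\}
\]
has at least $|U_j|\prod_{l<i}p_{lj}\geq N^{0.01}T$ elements. For each $j>i$, fewer than $T$ elements $u\in C_i$ satisfy $1-\rho(\{u\},C_j)<p_{ij}$, as otherwise these elements and $C_j$ would contradict the first hypothesis. At most $2M^3$ further elements would destroy the Sidon property if adjoined to $b_1,\dots,b_{i-1}$. Since $MT+2M^3<N^{0.01}T$, we can take $b_i\in C_i$ outside all these sets and continue. The $b_i$ are distinct because $0\in A-A$.
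\end{proof}

Feeding Lemma \ref{lem:sep} directly into Lemma \ref{lem:embed} proves Theorem \ref{thm:lower} when $k\gg N^{1/2}$. For smaller $k$ we arrange that Lemma \ref{lem:sep} is needed for only a small proportion of the indices $i,j$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set $M:=\lfloor\frac1{100}\log N\rfloor$ and $\eps:=10^{-3}$. If $k\leq N^{0.49}$, we choose $M$ elements greedily, since each step excludes at most $Mk^2+2M^3<N$ integers. So assume that
\[
\delta:=\min(1,k^2/N)\geq N^{-0.02}.
\]

If $\rho(U,V)\leq1-\eps$ for all $U,V\subset[N]$ with at least $N^{0.9}$ elements, then we apply Lemma \ref{lem:embed} with $U_j=[N]$, $p_{ij}=\eps$ and $T=N^{0.9}$. This is permitted because $N\eps^M\geq N^{0.93}$.

Otherwise fix such sets with $\rho(U,V)>1-\eps$. At least half of the elements $u\in U$ have $\rho(\{u\},V)\geq1-2\eps$. Some interval of length $\ell:=\lfloor N/(3M)\rfloor$ contains a set $U_0$ of at least $N^{0.89}$ of these elements. Translate $U_0$ and $V$ together so that $U_0\subset[\ell]$, and put $f:=f_V$. By \eqref{eq:gram}, every large $U'\subset U_0$ satisfies
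\begin{equation}\label{eq:template}
\|f_{U'}-f\|^2\leq2(1+\eta)-2(1-2\eps)\leq5\eps .
\end{equation}

For $1\leq j\leq M$, choose an integer $t_j\in[3(j-1)\ell,(3j-2)\ell)$ uniformly and independently, and put $U_j:=U_0+t_j\subset[N]$. Elements of $U_i$ and $U_j$ differ by at least $|i-j|\ell$. Let $\Phi(t):=\sum_xf(x)f(x+t)$, and call distinct indices $i,j$ \emph{close} if $\Phi(t_i-t_j)>\frac12$. Write $n_j$ for the number of indices close to $j$.

The function $\Phi$ is non-negative with sum $k^2$, so it exceeds $\frac12$ at no more than $2k^2$ integers. The ranges of the $t_i$ are disjoint, so the expectation of $n_j$ is at most $2k^2/\ell\leq25\delta M$. Hence we may fix the $t_j$ so that at least $M/2$ indices satisfy $n_j\leq50\delta M$. Define
\[
p_{ij}:=\frac{(i-j)^2}{20M^2}\times
\begin{cases}\delta&\text{if $i,j$ are close},\\ 1&\text{otherwise}.\end{cases}
\]

Let $U'\subset U_i$ and $V'\subset U_j$ be large. If $i,j$ are close, then Lemma \ref{lem:sep} gives $1-\rho(U',V')\geq p_{ij}$, since $\eta=o(\delta M^{-2})$. If they are not close, the same inequality holds, because \eqref{eq:gram} and \eqref{eq:template} give
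\[
\rho(U',V')\leq\tfrac12+2\sqrt{5\eps(1+\eta)}<\tfrac34 .
\]

Finally $\prod_{i\neq j}(|i-j|/M)=(j-1)!(M-j)!/M^{M-1}\geq(2e)^{-M}$ and $\delta^\delta\geq e^{-1/e}$. So when $n_j\leq50\delta M$ we have
\[
|U_j|\prod_{i\neq j}p_{ij}\geq N^{0.89}(80e^2)^{-M}\delta^{50\delta M}\geq N^{0.89}e^{-26M}\geq N^{0.63}.
\]
Apply Lemma \ref{lem:embed} to these indices, with $T=N^{0.6}$. It gives a set of size at least $M/2\geq\frac1{250}\log N$.
\end{proof}

\section{Random lifts of Singer sets}\label{sec:lifts}

Let $q$ be a prime and $v:=q^2+q+1$. Let $G:=\F_{q^3}^\times/\F_q^\times$, which we identify with $\Z/v\Z$ and write additively. Let $S\subset G$ consist of the classes of the elements of trace zero. Singer's theorem \cite{Singer} states that each non-zero element of $G$ is a difference of two elements of $S$ in exactly one way.

\begin{definition}[Labels]
For distinct $x,y\in G$, define $\sigma(x,y),\sigma(y,x)\in S$ by
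\[
x-y=\sigma(x,y)-\sigma(y,x).
\]
These two distinct elements are the \emph{labels} of the pair $\{x,y\}$. For $B\subset G$, let $\tau(B)$ be the largest size of a family of pairs in $B$, no two of which share a label.
\end{definition}

The labels of a largest such family include a label of every pair in $B$. We may therefore give each pair in $B$ one of its own labels as a \emph{colour}, using at most $2\tau(B)$ colours in all.

A \emph{curve} is a translate of $S$ or of $-S$. By Singer's theorem, two distinct curves share at most two points. From the definition of $\sigma$ we have the following.
\begin{equation}\label{eq:curve}
\begin{gathered}
\text{If $s$ is a label of $\{x,y\}$, then $x$ and $y$ lie together}\\
\text{on one of the curves $x-s+S$ and $x+s-S$.}
\end{gathered}
\end{equation}

\begin{definition}[Admissible set]
A set $B\subset G$ is \emph{admissible} if it has at most three points on each curve.
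\end{definition}

By \eqref{eq:curve}, \emph{in an admissible set each label occurs on at most four pairs containing a given point.} We use this repeatedly.

Represent the elements of $G$ by $0,1,\dots,v-1$. Choose $\eps_s\in\{0,1\}$ uniformly and independently for $s\in S$, and set
\[
a_s:=s+\eps_sv,\qquad A:=\{a_s+1:s\in S\}\subset[2v].
\]
This is always a Sidon set, since its non-zero differences are distinct modulo $v$.

\begin{lemma}\label{lem:prob}
Let $B\subset\{0,\dots,v-1\}$. The probability that $B$ avoids $A$ is at most $(3/4)^{\tau(B)}$, and it is zero unless $B$ is admissible.
\end{lemma}

\begin{proof}
Let $x,y\in B$ be distinct, with $s=\sigma(x,y)$ and $t=\sigma(y,x)$. As integers, $x-y=s-t+jv$ for some $j\in\{-1,0,1\}$. Hence $x-y=a_s-a_t$ with probability at least $\frac14$. These events are independent for pairs which share no label, and the first claim follows.

Suppose that four elements of $B$ have the form $b_i\equiv c+s_i\pmod v$ with $s_i\in S$. The four integers $b_i-a_{s_i}$ are congruent modulo $v$ and lie in $(-2v,v)$, so two of them are equal. Thus $B$ does not avoid $A$. If instead $b_i\equiv c-s_i$, we argue in the same way with the integers $b_i+a_{s_i}\in[0,3v)$.
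\end{proof}

A union bound over all admissible sets would be too wasteful, since $\tau(B)$ may be as small as a constant multiple of $|B|$. We use the following substitute, whose proof occupies the rest of the paper.

\begin{proposition}[An economical family of subsets]\label{prop:family}
There is an absolute constant $C$ with the following property. Let $Q$ be sufficiently large and $m:=\lceil C\log Q\rceil$. Then for some prime $q\in[Q,2Q]$ there is a family $\mathcal W$ of subsets of $G$ such that every admissible set of size $m$ contains a member of $\mathcal W$, and
\[
\sum_{W\in\mathcal W}(3/4)^{\tau(W)}<1 .
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:upper}]
We may suppose that $N$ is large. Take $Q:=\frac14N^{1/2}$, so that $N/16\leq v\leq N/2$. By Lemma \ref{lem:prob}, there is an outcome $A\subset[N]$ which is avoided by no member of $\mathcal W$. A subset of $\{0,\dots,v-1\}$ avoiding $A$ is admissible, and so has fewer than $m$ elements. Avoidance is invariant under translation, and $[N]$ is covered by $16$ intervals of length $v$. Hence every subset of $[N]$ avoiding $A$ has fewer than $16m$ elements.
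\end{proof}

\section{Sets with many labels}

When $\tau(B)$ is large, the sets $B$ can be counted directly.

\begin{lemma}\label{lem:many}
There is an absolute constant $C_1$ such that, if $m$ is sufficiently large and $\tau\geq m^{3/2}$, then the number of admissible sets $B\subset G$ with $|B|=m$ and $\tau(B)=\tau$ is at most
\[
v^{C_1\tau/m}(8m^6)^m .
\]
\end{lemma}

\begin{proof}
Put $L:=\tau/m\geq m^{1/2}$, and let $K\geq10^4$ be a large absolute constant. If $L\geq m/K$, the trivial bound $v^m$ suffices. So assume that $L<m/K$.

For $F\subset G$ with $|F|\leq m$, write $\Lambda(F)$ for the set of labels of pairs in $F$. Say that $F$ \emph{forces} a point $b$ if $b$ lies on two distinct curves of the form $y-s+S$ or $y+s-S$, with $y\in F$ and $s\in\Lambda(F)$. There are at most $2m^3$ such curves, so $F$ forces at most $4m^6$ points. It therefore suffices to order each $B$ so that all but $O(L)$ of its points are forced by their predecessors. The remaining factor $2^m$ in the bound pays for the positions of the exceptions.

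By \eqref{eq:curve} and admissibility, $F\subset B$ forces $b\in B\setminus F$ as soon as three pairs $\{b,y\}$ with $y\in F$ have a label in $\Lambda(F)$.

Colour the pairs in $B$ with at most $2\tau$ colours. Call a pair \emph{popular} if its colour is used at least $m/(100L)$ times. Fewer than $m^2/50$ pairs are unpopular. Hence at least $3m/4$ points $b\in B$ belong to at least $m/2$ popular pairs.

Form $R\subset B$ by retaining each point independently with probability $p:=KL/m$. We claim that each of the points $b$ just described lies in $R$, or is forced by $R$, with probability at least $\frac9{10}$. Split the points $y$ for which $\{b,y\}$ is popular into three groups of size at least $m/7$. For one group, let $\mathcal T$ be the set of $(y,\{z,z'\})$ such that $y$ is in the group and $\{z,z'\}$ is disjoint from $\{b,y\}$ and has the same colour. Then
\[
t:=|\mathcal T|\geq\frac m7\Bigl(\frac m{100L}-8\Bigr)\geq\frac{m^2}{1400L}.
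\]
Each colour occurs at most four times at each point. It follows that a given point occurs in at most $6m$ members of $\mathcal T$, and that two given points occur together in at most $12$. The number of members of $\mathcal T$ with all three points in $R$ therefore has mean $tp^3$ and variance $O(t(mp^5+p^4+p^3))$. By Chebyshev's inequality, this number is zero with probability
\[
\ll\frac m{tp}+\frac1{tp^2}+\frac1{tp^3}\ll\frac1K+\frac1{K^2L}+\frac m{K^3L^2}\ll\frac1K .
\]
Applying this to all three groups proves the claim, provided that $K$ is large.

By Markov's inequality there is a choice of $R$ with $|R|\leq4KL$ for which $R$, together with the points of $B$ that it forces, has at least $m/2$ elements. List these first, beginning with $R$, and then list the remaining points in any order.

Suppose that one of the remaining points $b$ is not forced by the set $F$ of its predecessors. Then all but two of the pairs $\{b,y\}$ with $y\in F$ have a colour outside $\Lambda(F)$. So adjoining $b$ brings at least $(m/2-2)/4\geq m/10$ new colours into $\Lambda(F)$. This can happen at most $20L$ times.
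\end{proof}

\section{A dimension bound}\label{sec:dim}

We next prove the estimate from linear algebra which deals with sets having few labels. In this section $X$ is any finite set in which each pair carries two distinct labels. We define $\tau(Y)$ and colourings for $Y\subset X$ as in \S\ref{sec:lifts}.

\begin{definition}[Spread set]\label{def:spread}
The set $X$ is \emph{$\Delta$-spread} if both of the following hold.
\begin{enumerate}[(a)]
\item Each label occurs on at most four pairs containing a given point.
\item For distinct $x,x'\in X$, there are at most $\Delta$ ordered pairs $(y,y')$ such that $\{x,y\}$ and $\{x',y'\}$ are disjoint pairs sharing a label.
\end{enumerate}
\end{definition}

\begin{definition}[Linear model]
A \emph{linear model} of $X$ consists of a finite-dimensional complex vector space $H$, linear maps $L_x:\C^2\to H$ for $x\in X$, and vectors $\theta_s\in\C^2\setminus\{0\}$ and $\xi_s\in H$ for each label $s$. We require that the $\theta_s$ are pairwise non-proportional, and that
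\begin{equation}\label{eq:model}
L_x\theta_t-L_y\theta_t\in\C\,\xi_s
\end{equation}
whenever $s,t$ are the two labels of $\{x,y\}$, in either order.
\end{definition}

\begin{proposition}[Few labels force low dimension]\label{prop:dim}
There is an absolute constant $c_0>0$ with the following property. Let $X$ be a $\Delta$-spread set of size $g$ with a linear model. Suppose that $c_0^{-1}\leq\Delta\leq g$ and $\tau(X)\leq c_0g^2$. Then some $F\subset X$ with $|F|\geq g/2$ satisfies
\[
1+\dim\sum_{x\in F}L_x(\C^2)\ll\frac{\Delta\,\tau(F)}{g^2}.
\]
\end{proposition}

It is important that the right-hand side involves $\tau(F)$ rather than $\tau(X)$. The term $1$ is easily dealt with. Colour the pairs in a set $F$ of size at least $g/2$. By Definition \ref{def:spread}, there are at most $8g^2+\Delta g^2$ ways to choose two pairs of the same colour. Cauchy--Schwarz then gives
\begin{equation}\label{eq:tau-lower}
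\tau(F)\gg g^2/\Delta .
\end{equation}

To bound the dimension we choose a suitable inner product on $H$. A \emph{flag at $x$} is a triple $h=(x,y,t)$, where $y\neq x$ and $t$ is a label of $\{x,y\}$. Its vector is $\phi_h:=L_x\theta_t$. There are $2(g-1)$ flags at each point. We may assume that the $\phi_h$ span $H$, replacing by zero any $\xi_s$ outside their span. In view of \eqref{eq:tau-lower}, we may also assume that $H\neq0$.

Fix $R\geq1$, depending on the model, so that the following hold.
\begin{enumerate}[(i)]
\item For labels $t\neq t'$, every $\theta_s$ is a linear combination of $\theta_t$ and $\theta_{t'}$ whose coefficients have $\ell^1$ norm at most $R$.
\item For every set of flags, there is a linear projection $\Pi$ of $H$ onto the span of their vectors such that each $\Pi\phi_h$ is a linear combination of those vectors whose coefficients have $\ell^1$ norm at most $R$.
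\end{enumerate}
Put $\Gamma:=2gR$, and choose $\gamma\in(0,1]$ so small that $\Gamma^{2g^2\gamma}\leq2$. Lemma \ref{lem:lewis} supplies an inner product on $H$ for which
\begin{equation}\label{eq:iso}
\sum_hw_hu_hu_h^*=I,\qquad\text{where}\quad w_h:=\|\phi_h\|^\gamma,\quad u_h:=\phi_h/\|\phi_h\| .
\end{equation}
Flags with $\phi_h=0$ have weight $w_h=0$ and are omitted from the sum.

Let $W_x$ be the total weight of the flags at $x$, and let $\mu_x$ be their largest weight. By (i) and Definition \ref{def:spread}(a),
\begin{equation}\label{eq:four}
\text{all but four flags $h$ at $x$ satisfy }\ \|\phi_h\|\geq R^{-1}\max_{h'\text{ at }x}\|\phi_{h'}\| .
\end{equation}
These flags have weight at least $\mu_x/2$. Since $g\geq c_0^{-1}$ is large, it follows that
\begin{equation}\label{eq:W}
\tfrac12g\mu_x\leq W_x\leq2g\mu_x .
\end{equation}
For $W_x>0$ define
\[
P_x:=W_x^{-1}\sum_{h\text{ at }x}w_hu_hu_h^* .
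\]
This operator is positive semidefinite, with trace $1$ and rank at most $2$. By \eqref{eq:iso} we have $\sum_xW_xP_x=I$. Finally, put
\[
c_x:=\min(W_x,\Delta/g),\qquad c(Y):=\sum_{x\in Y}c_x .
\]

\begin{lemma}[Weight is paid for by labels]\label{lem:weight}
If $Y\subset X$ and $|Y|\geq g/2$, then $c(Y)\ll1+\Delta\tau(Y)/g^2$.
\end{lemma}

\begin{proof}
Set $K:=1440$. We may assume that $c(Y)\geq1280K^2$.

For $W_x>0$, call a flag $h$ at $x$ \emph{good} if $w_h\geq\mu_x/2$ and $u_hu_h^*\preceq KP_x$. The second condition holds if $u_h^*P_x^+u_h\leq K$, where $P_x^+$ is the pseudo-inverse. Moreover
\[
\sum_{h\text{ at }x}w_h\,u_h^*P_x^+u_h=W_x\operatorname{rank}P_x\leq4g\mu_x .
\]
So at most $4+8g/K\leq9g/K$ flags at $x$ fail to be good.

Colour the pairs in $Y$ with at most $2\tau(Y)$ colours. To a pair $\{x,y\}$ with colour $s$ and other label $t$, associate the flags $h=(x,y,t)$ and $h'=(y,x,t)$. Name the points so that $\|\phi_h\|\geq\|\phi_{h'}\|$, and call $x$ the \emph{head} of the pair. The \emph{value} of the pair is $\max(c_x,c_y)$. The values have sum at least $\frac12(|Y|-1)c(Y)\geq\frac15gc(Y)$. We ignore pairs of value zero, and discard two further kinds of pair.

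First, call a point $z$ of a pair \emph{relevant} if $16c_z$ is at least the value of the pair. Discard the pair if the associated flag at some relevant point is not good. The total value lost is at most $16c(Y)\cdot9g/K=\frac1{10}gc(Y)$.

In a surviving pair, let $z$ be a point with the larger value of $W_z$. Its flag is good, so has weight at least $W_z/(4g)$ by \eqref{eq:W}. Suppose that the flag at a point $z'$ of the pair has a vector at least half as long as the one at $z$. That flag has weight at least $W_z/(8g)$, so \eqref{eq:W} gives
\begin{equation}\label{eq:relevant}
W_{z'}\geq W_z/16 .
\end{equation}
Hence $z'$ is relevant and its flag is good. In particular this applies to the head.

Second, discard the pair if $\|\phi_{h'}\|\geq\frac12\|\phi_h\|$ and $|\langle u_h,u_{h'}\rangle|\geq\frac12$. In this case both flags are good, and the point $z'\neq z$ satisfies \eqref{eq:relevant} and $\tr(P_zP_{z'})\geq1/(4K^2)$. Since $\sum_{z'}W_{z'}\tr(P_zP_{z'})=1$, there are at most $64K^2/W_z$ such points $z'$ for each $z$. The total value lost is therefore at most $64K^2g\leq\frac1{20}gc(Y)$.

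Let $E$ be the set of remaining pairs, and write $x(e)$ for the head of $e\in E$. Heads are relevant, so
\begin{equation}\label{eq:remain}
\sum_{e\in E}c_{x(e)}\gg g\,c(Y).
\end{equation}
For $e\in E$ we have $|\langle\phi_{h'},u_h\rangle|\leq\frac12\|\phi_h\|$. Consequently
\[
|\langle\phi_h-\phi_{h'},u_h\rangle|\geq\tfrac12\|\phi_h\|>0,\qquad\|\phi_h-\phi_{h'}\|\leq2\|\phi_h\| .
\]
By \eqref{eq:model}, the colour $s$ of $e$ has $\xi_s\neq0$. Normalising $\xi_s$ to be a unit vector, we get $|\langle\xi_s,u_h\rangle|\geq\frac14$. Since $h$ is good, this gives $\xi_s^*P_{x(e)}\xi_s\geq1/(16K)$.

Let $T_s$ be the sum of $c_{x(e)}P_{x(e)}$ over the pairs $e\in E$ of colour $s$. By \eqref{eq:remain} and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
g^2c(Y)^2\ll\Bigl(\sum_s\xi_s^*T_s\xi_s\Bigr)^2\leq2\tau(Y)\sum_s\tr(T_s^2).
\end{equation}
The last sum equals the sum of $c_{x(e)}c_{x(e')}\tr(P_{x(e)}P_{x(e')})$ over all $e,e'\in E$ of the same colour.

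Each $e$ intersects at most eight pairs of its own colour. So the intersecting $e,e'$ contribute at most
\[
8\sum_{e\in E}c_{x(e)}^2\leq8g\sum_{x\in Y}c_x^2\leq8\Delta c(Y).
\]
By Definition \ref{def:spread}(b) and the inequality $\sum_{x'}c_{x'}P_{x'}\preceq I$, the disjoint $e,e'$ contribute at most
\[
\Delta\sum_{x,x'\in Y}c_xc_{x'}\tr(P_xP_{x'})\leq\Delta c(Y).
\]
Substituting these bounds into \eqref{eq:CS} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Put $\omega:=\Delta/g^2$. There are fewer than $2g^2$ flags, so one of the intervals $(\omega^{1/\gamma}\Gamma^j,\omega^{1/\gamma}\Gamma^{j+1}]$ with $0\leq j<2g^2$ contains none of the numbers $\|\phi_h\|$. Write this interval as $(r,\Gamma r]$. By the choice of $\gamma$ we have $\omega\leq r^\gamma\leq2\omega$.

Call a flag \emph{short} if $\|\phi_h\|\leq r$, and \emph{long} otherwise. Let $F$ be the set of points at which every flag is short.

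If $x\notin F$, then by \eqref{eq:four} all but four of the flags at $x$ are long. Hence $W_x\geq(2g-6)\omega\geq\Delta/g$. Lemma \ref{lem:weight} with $Y=X$ now gives
\[
|X\setminus F|\,\Delta/g\leq c(X)\ll1+c_0\Delta\leq2c_0\Delta .
\]
So $|F|\geq g/2$ if $c_0$ is small enough.

If $x\in F$, then $W_x\leq4\Delta/g$, and so $W_x\leq4c_x$. The short flags at points outside $F$ have total weight at most $4g\cdot2\omega\leq8$.

Let $H'$ be the span of the vectors of all short flags. It contains $L_x(\C^2)$ for each $x\in F$. Let $\Pi$ be the projection onto $H'$ given by (ii). Multiplying \eqref{eq:iso} by $\Pi$ and taking the trace yields
\[
\dim H'=\sum_hw_h\,u_h^*\Pi u_h .
\]
A short flag contributes exactly $w_h$. For a long flag we have $\|\Pi u_h\|\leq Rr/(\Gamma r)=1/(2g)$. Since $\sum_hw_h=\dim H\leq2g$, the long flags contribute at most $1$ in absolute value. Thus
\[
\dim H'\leq4c(F)+9 .
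\]
The result follows from Lemma \ref{lem:weight} with $Y=F$, together with \eqref{eq:tau-lower}.
\end{proof}

\section{Sets with few labels}

We return to the group $G$ and prove Proposition \ref{prop:family}. Throughout this section $m$ is large, and
\[
g:=\lfloor\tfrac12m^{0.9}\rfloor,\qquad\Delta:=62m^{0.8},\qquad\text{so that}\quad g^2/\Delta\asymp m .
\]
A set of size $m$ is too large to be transferred to characteristic zero, so we first pass to a subset.

\begin{lemma}[Sampling]\label{lem:sample}
Every admissible set $B\subset G$ of size $m$ contains a $\Delta$-spread subset of size $g$.
\end{lemma}

\begin{proof}
Condition (a) of Definition \ref{def:spread} is inherited from $B$. Retain each point of $B$ independently with probability $m^{-0.1}$.

Fix distinct $x,x'\in B$, and consider the ordered pairs $(y,y')$ in $B$ counted in condition (b). Each point occurs at most eight times in each coordinate. These ordered pairs can therefore be split into $31$ classes, each consisting of at most $m$ mutually disjoint pairs. By Chernoff's inequality, the probability that more than $2m^{0.8}$ members of a given class survive is at most $\exp(-m^{0.8}/3)$.

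With probability $1-o(1)$, this happens for no class and no $x,x'$, and at least $g$ points survive. Any $g$ of them will then do.
\end{proof}

The next lemma is proved in Appendix \ref{app:lift}. We regard affine space as a chart of $\PP^n$. The degree of a flat subscheme of $\PP^n_\Z$ means the degree of its generic fibre.

\begin{lemma}[Lifting to characteristic zero]\label{lem:lift}
Let $\mathcal F\subset\Z[z_1,\dots,z_n]$ be a finite non-empty set of polynomials of degree at most $4$, each with coefficients of $\ell^1$ norm at most $8$. Put $\Xi:=(4|\mathcal F|)^{n+1}$. Then there exist
\begin{itemize}
\item a set $\mathcal P$ of primes with $\sum_{p\in\mathcal P}\log p\ll n^2\Xi$, and
\item a family $\mathcal Z$ of at most $\Xi$ integral closed subschemes of $\PP^n_\Z$, each flat over $\Z$ and of degree at most $4^n$,
\end{itemize}
with the following property. If $q\notin\mathcal P$ is prime and $z\in\overline{\F}_q^{\,n}$, then $z$ lies on some $Z\in\mathcal Z$ on which every $f\in\mathcal F$ with $f(z)=0$ vanishes identically.
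\end{lemma}

To apply it we need coordinates on $G$. If $x\in G$ is the class of $\zeta\in\F_{q^3}^\times$, put
\[
\alpha(x):=\zeta^{q-1},\qquad\beta(x):=\zeta^{q^2-1}.
\]
Each of $\alpha$, $\beta$ and $\beta/\alpha$ is an injective homomorphism $G\to\F_{q^3}^\times$. The set $S$ is defined by the equation $1+\alpha+\beta=0$.

In variables $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, define for $i\neq j$ the rational function
\[
\lambda_{ij}:=\frac{\alpha_i(\beta_i-\beta_j)}{\alpha_i\beta_j-\alpha_j\beta_i},
\qquad\text{so that}\quad
1+\lambda_{ij}=\frac{\beta_i(\alpha_i-\alpha_j)}{\alpha_i\beta_j-\alpha_j\beta_i}.
\]
It satisfies
\begin{equation}\label{eq:lambda}
\frac{\lambda_{ij}}{\lambda_{ji}}=\frac{\alpha_i}{\alpha_j},\qquad
\frac{1+\lambda_{ij}}{1+\lambda_{ji}}=\frac{\beta_i}{\beta_j}.
\end{equation}
Suppose that $(\alpha_i,\beta_i)$ are the coordinates of distinct points $x_i\in G$. Then none of the factors displayed in $\lambda_{ij}$ and $1+\lambda_{ij}$ vanishes. After clearing denominators, \eqref{eq:lambda} is a non-singular linear system for $\lambda_{ij}$ and $\lambda_{ji}$. The $\alpha$-coordinates of the two labels solve the same system, so
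\begin{equation}\label{eq:label}
\lambda_{ij}=\alpha(\sigma(x_i,x_j)).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Let $C$ be a large absolute constant, let $Q$ be large, and put $m:=\lceil C\log Q\rceil$. Let $\mathcal F$ consist of the polynomials obtained by cross-multiplying the equations $\lambda_{ij}=\lambda_{kl}$. There are at most $g^4$ of these, and they satisfy the hypotheses of Lemma \ref{lem:lift} with $n=2g$. We have
\[
n^2\Xi=\exp(O(g\log g))=Q^{o(1)}.
\]
By Chebyshev's estimate there is a prime $q\in[Q,2Q]$ outside $\mathcal P$, which we fix.

\emph{The family.} Consider $Z\in\mathcal Z$ meeting the affine chart, and a non-empty set $J\subset[g]$. Let $Z_J$ be the projective closure, over $\Z$, of the projection of the affine part of $Z$ to the coordinates $(\alpha_i,\beta_i)_{i\in J}$. Let $d(Z,J)$ be the dimension of its generic fibre.

The scheme $Z_J$ is integral and flat, and it has degree at most $4^{2g}$, because projection does not increase degree. By flatness its fibre modulo $q$ has pure dimension $d(Z,J)$ and the same degree. An affine variety of pure dimension $d$ and degree $D$ has at most $Dq^{3d}$ points over $\F_{q^3}$. So $Z_J$ has at most $4^{2g}q^{3d(Z,J)}$ affine points over that field.

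Let $\mathcal W_d$ consist of the sets $\{x_i:i\in J\}\subset G$ whose coordinate vector lies on $Z_J$, for some $Z$ and $J$ with $d(Z,J)=d$. Then
\begin{equation}\label{eq:Wd}
|\mathcal W_d|\leq\Xi\,2^g4^{2g}q^{3d}\leq Q^{o(1)}(2Q)^{3d}.
\end{equation}
Let $c_1>0$ be a small absolute constant, specified below independently of $C$. We take $\mathcal W$ to consist of
\begin{itemize}
\item the admissible sets $B$ of size $m$ with $\tau(B)\geq m^{3/2}$, and
\item for each $d\geq0$, the sets $W\in\mathcal W_d$ with $\tau(W)\geq c_1(d+1)m$.
\end{itemize}

\emph{Every admissible set of size $m$ contains a member of $\mathcal W$.} Let $B$ be such a set. We may assume that $\tau(B)<m^{3/2}$. Let $X=\{x_1,\dots,x_g\}\subset B$ be given by Lemma \ref{lem:sample}, so that $\tau(X)<m^{3/2}\leq c_0g^2$. Let $z$ be the coordinate vector of $X$, and let $Z$ be given by Lemma \ref{lem:lift}.

The function field $\K$ of $Z$ is finitely generated over $\Q$, and we embed it in $\C$. From now on we regard $\alpha_i,\beta_i$ as elements of $\K$. An integer polynomial which is non-zero at $z$ is non-zero in $\K$, while a member of $\mathcal F$ which vanishes at $z$ is zero in $\K$. Hence the $\lambda_{ij}$ are well-defined elements of $\K\setminus\{0,-1\}$, and by \eqref{eq:label},
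\[
\lambda_{ij}=\lambda_{kl}\text{ in }\K\quad\Longleftrightarrow\quad\sigma(x_i,x_j)=\sigma(x_k,x_l).
\]
So each label $s$ occurring in $X$ determines an element $\lambda_s\in\K$, and distinct labels give distinct elements.

Let $H:=\Omega_{\K/\Q}\otimes_\K\C$, where $\Omega_{\K/\Q}$ is the space of K\"ahler differentials. Define
\[
L_{x_i}(a,b):=a\,\frac{\mathrm d\alpha_i}{\alpha_i}+b\,\frac{\mathrm d\beta_i}{\beta_i},\qquad
\theta_s:=(\lambda_s,-1-\lambda_s),\qquad\xi_s:=\mathrm d\lambda_s .
\]
The $\theta_s$ are pairwise non-proportional. If $s=\sigma(x_i,x_j)$ and $t=\sigma(x_j,x_i)$, then logarithmic differentiation of \eqref{eq:lambda} gives
\[
L_{x_i}\theta_t-L_{x_j}\theta_t=\Bigl(\frac{\lambda_t}{\lambda_s}-\frac{1+\lambda_t}{1+\lambda_s}\Bigr)\mathrm d\lambda_s ,
\]
the terms in $\mathrm d\lambda_t$ having cancelled. Interchanging $i$ and $j$ deals with the other order of the labels. We therefore have a linear model of $X$.

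Let $F=\{x_i:i\in J\}$ be given by Proposition \ref{prop:dim}. In characteristic zero, the span of the differentials $\mathrm d\alpha_i,\mathrm d\beta_i$ with $i\in J$ has dimension equal to the transcendence degree of $\Q(\alpha_i,\beta_i:i\in J)$. This is $d:=d(Z,J)$. Thus $F\in\mathcal W_d$ and
\[
d+1\ll\Delta\tau(F)/g^2\ll\tau(F)/m .
\]
For a suitable absolute constant $c_1$, this says that $F\in\mathcal W$.

\emph{The sum over $\mathcal W$.} Choose $C$ so large that $v^{C_1/m}\leq1.1$ and $(3/4)^{c_1m}\leq Q^{-4}$. For large $m$ and $\tau\geq m^{3/2}$ we also have $(8m^6)^m\leq1.1^\tau$. By Lemma \ref{lem:many} and \eqref{eq:Wd},
\[
\sum_{W\in\mathcal W}(3/4)^{\tau(W)}\leq\sum_{\tau\geq m^{3/2}}\bigl(1.21\cdot\tfrac34\bigr)^\tau+Q^{o(1)}\sum_{d\geq0}(2Q)^{3d}Q^{-4(d+1)}=o(1). \qedhere
\]
\end{proof}

\appendix

\section{Choosing an inner product}

The following is a version of the change of density of Lewis \cite{Lewis}. We include the short proof.

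\begin{lemma}\label{lem:lewis}
Let $\gamma>0$, and let finitely many non-zero vectors $\phi_h$ span a complex vector space $H\neq0$. Then there is an inner product on $H$ for which $\sum_h\|\phi_h\|^{\gamma-2}\phi_h\phi_h^*=I$.
\end{lemma}

\begin{proof}
Start with any inner product, and minimise $\sum_h\|T\phi_h\|^\gamma$ over $T\in\mathrm{SL}(H)$. The sublevel sets are compact because the $\phi_h$ span, so a minimiser $T$ exists. Put $\psi_h:=T\phi_h$.

For a traceless Hermitian operator $E$, replace $T$ by $e^{tE}T$ and differentiate at $t=0$. This gives $\sum_h\|\psi_h\|^{\gamma-2}\psi_h^*E\psi_h=0$. Hence $\sum_h\|\psi_h\|^{\gamma-2}\psi_h\psi_h^*$ is a positive multiple of the identity. Pull the inner product back by $T$ and rescale it.
\end{proof}

\section{Lifting to characteristic zero}\label{app:lift}

We use the Faltings height $\hgt$ of cycles on $\PP^n_\Z$, taken with respect to $\mathcal O(1)$ and the Fubini--Study metric. It is additive in the cycle and has the following standard properties; see Bost, Gillet and Soul\'e \cite[\S\S3.1--3.3]{BGS}.
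\begin{enumerate}[(H1)]
\item Effective cycles have non-negative height, and
\[
\hgt(\PP^n_\Z)=\frac12\sum_{i=1}^n\sum_{j=1}^i\frac1j\leq n^2 .
\]
\item An integral closed subscheme $Z$ of $\PP^n_{\F_p}$ has height $\deg Z\cdot\log p\geq\log p$.
\item Let $Z$ be integral and flat over $\Z$. Let $f$ be an integer form of degree $D$ which does not vanish identically on $Z$, and let $\|f\|_1$ be the $\ell^1$ norm of its coefficients. Then
\[
\hgt(Z\cdot\operatorname{div}f)\leq D\hgt(Z)+\deg Z\cdot\log\|f\|_1 .
\]
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Homogenise each $f\in\mathcal F$ to a form of degree $4$. We build a tree of integral closed subschemes, with root $\PP^n_\Z$. The children of a flat node $Z$ are the irreducible components of $Z\cap\{f=0\}$, as $f$ runs over those members of $\mathcal F$ which do not vanish identically on $Z$. A node which is not flat lies over a single prime, and has no children. Let $\mathcal Z$ be the set of flat nodes, and let $\mathcal P$ be the set of primes below the other nodes.

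A flat node at level $i$ has relative dimension $n-i$, so there are no nodes beyond level $n+1$. By B\'ezout's theorem, each flat node at level $i$ has degree at most $4^i$, and the sum $D_i$ of these degrees is at most $(4|\mathcal F|)^i$. In particular $|\mathcal Z|\leq\Xi$.

Let $H_i$ be the sum of the heights of all nodes at level $i$. By (H1) and (H3),
\[
H_0\leq n^2,\qquad H_{i+1}\leq|\mathcal F|\,(4H_i+D_i\log8).
\]
Induction gives $H_i\leq(4|\mathcal F|)^i(n^2+i)$. By (H2),
\[
\sum_{p\in\mathcal P}\log p\leq\sum_{i\leq n+1}H_i\ll n^2\Xi .
\]

Finally, let $q\notin\mathcal P$ and $z\in\overline{\F}_q^{\,n}$. Start at the root, which contains $z$. If some $f\in\mathcal F$ vanishes at $z$ but not on the whole of the current node, move to a child containing $z$. That child is flat, since $q\notin\mathcal P$. The process ends at a node with the required property.
\end{proof}

\end{document}
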